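# Deterministic particle limits for conservation laws with nonlinear mobility in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive entropy solutions of
$$\partial_t\rho+\operatorname{div}\big(\rho V(\rho)\,(b_0+J*\rho)\big)=\Delta\Phi(\rho)$$
from an explicit autonomous system of ODEs for $N$ identical particles, in every dimension $d$. The main case is the hyperbolic one, $\Phi=0$, for which such derivations were known only on the line. The mobility need not be monotone, and shocks and vacuum are allowed. The interaction range $\delta\to0$ only has to satisfy $N\delta^d\to\infty$. For regular kernels we prove an algebraic rate of convergence. For Newtonian kernels, including the hyperbolic Keller–Segel model, we prove strong convergence to the set of entropy solutions. The results hold for all initial configurations outside a set of exponentially small volume. Liouville's formula for the $N$-particle flow takes over the role that the ordering of particles plays in one dimension.

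## 1. Introduction

Di Francesco, Fagioli and Radici [1] pose the problem of justifying continuum models $\partial_t\rho+\operatorname{div}(\rho\,v[\rho])=0$ in $d$ dimensions as limits of deterministic systems $\dot x_i=v_i(x_1,\dots,x_N)$. The problem is hard when $v[\rho]$ depends on the local value of $\rho$. Shocks then form, and the particles must select the entropy solution. In [1] it is solved for $\partial_t\rho=\partial_x(\rho v(\rho)K'*\rho)$ on the line, with $v$ decreasing and $K$ smooth and attractive.

**Previous results.** The follow-the-leader method of Di Francesco and Rosini [2], on which [1] is based, now covers:

- nonlinear diffusion [3];
- more general and mildly singular kernels [4, 5];
- the convergence rate $N^{-1/2}$ [6];
- non-monotone $v$, for local equations [7].

All of this work is one-dimensional. It defines the density as $1/(N(x_{i+1}-x_i))$ and uses the order of the particles throughout.

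For $d\ge2$ the PDE itself has been studied in [8–11], and entropy solutions of local conservation laws have been derived from *stochastic* lattice gases [12].

Deterministic particle limits in $d\ge2$ are known for *diffusion* equations, mainly through blob methods [13–16]. For non-smooth solutions, the usual mean-field argument needs $N$ exponentially large in $1/\delta$ (see [16]). Recent preprints reach the regime $N\delta^d\to\infty$ for an implicit variational scheme [17] and for the porous medium equation [18]. Hypersingular interactions are treated in [19]. These works concern gradient flows with linear mobility, where no shocks have to be selected.

**What is new.** To my knowledge, Theorems 1 and 2 below give the first derivation of entropy solutions of nonlinear conservation laws in dimension $d\geq 2$ from a deterministic system of this form. They cover:

- the equation of [1] in every dimension, with no monotonicity assumption on $v$ and no sign condition on the kernel;
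- every scalar conservation law $\partial_t\rho+\operatorname{div}F(\rho)=0$ with $F\in C^2$;
- the hyperbolic Keller–Segel model of Perthame and Dalibard [8], and its repulsive counterpart;
- all of these with an additional, possibly strongly degenerate, diffusion.

I claim no priority for pure diffusion, that is, for $V=0$.

**Method.** The particles repel each other through a weak pressure of blob type. The divergence of the $N$-particle vector field turns out to be $N$ times a Fisher information of the particle density, up to a controlled error. A flow on a compact manifold preserves total volume, so this Fisher information can be large only along an exponentially small set of trajectories. A closely related entropy identity was used for sampling algorithms by Banerjee, Balasubramanian and Ghosal [20], and with kernel density estimates by Balasubramanian [21].

We use the bound to show that the particle density solves a viscous conservation law up to a small stress. We then remove the stress by a weak-type estimate and a duality argument. All constants are polynomial in the inverse viscosity, and no mean-field stability estimate is used.

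## 2. Setting and results

### The equation

Let $\mathbb T=(\mathbb R/\mathbb Z)^d$, $Q=(0,T)\times\mathbb T$ and $M\ge1$. We consider
$$\partial_t\rho+\operatorname{div}\big(f(\rho)B[\rho]\big)=\Delta\Phi(\rho),\qquad f(r)=rV(r),\qquad B[\rho]=b_0+J*\rho. \tag{1}$$
We assume throughout:

- the initial datum $\rho_0$ is a probability density with $\rho_0\le M$;
- $V:[0,\infty)\to\mathbb R^{d\times m}$ is Lipschitz and vanishes on $[M,\infty)$;
- $\Phi$ is Lipschitz, nondecreasing and constant on $[M,\infty)$, with $\Phi(0)=0$;
- $b_0\in W^{2,\infty}(\mathbb T;\mathbb R^m)$.

Solutions take values in $[0,M]$, so the condition on $\Phi$ above $M$ is only a normalization. We extend $f$ and $\Phi$ by zero to $r<0$. Both are then bounded and Lipschitz on $\mathbb R$.

The kernel satisfies one of two conditions.

**(Reg)** $J\in W^{2,\infty}(\mathbb T;\mathbb R^m)$.

**(Sing)** $m=d$, $V=v\,\mathrm{Id}$ with $v$ scalar, $J\in L^1$, $\sup_\xi|\xi||\hat J(\xi)|<\infty$, and $\operatorname{div}J$ is a finite measure.

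The equation of [1] is the case $V=v\,\mathrm{Id}$, $J=-\nabla K$, $\Phi=0$. Its compactly supported solutions on the whole space coincide, up to time $T$, with solutions on a large torus. They are therefore covered after rescaling.

For a local law with flux $F$, take $m=1$, $B\equiv1$ and $V(r)=(F(r)-F(0))/r$, cut off above $\|\rho_0\|_\infty$. Condition (Sing) includes the gradients of the Coulomb and Bessel potentials, with either sign.

Write $f:\nabla b=\sum_{l,j}f_{lj}\partial_lb_j$ and $q(r,s)=\operatorname{sign}(r-s)(f(r)-f(s))$. An *entropy solution with field $b$* is a function $\rho:Q\to[0,M]$ with $\Phi(\rho)\in L^2(0,T;H^1)$ such that
$$\int_Q |\rho-\kappa|\partial_t\varphi+q(\rho,\kappa)b\cdot\nabla\varphi-\operatorname{sign}(\rho-\kappa)\,(f(\kappa):\nabla b)\,\varphi+|\Phi(\rho)-\Phi(\kappa)|\Delta\varphi\;+\int_{\mathbb T}|\rho_0-\kappa|\varphi(0)\ \ge0$$
for all $\kappa\in\mathbb R$ and all $0\le\varphi\in C_c^\infty([0,T)\times\mathbb T)$. It is an entropy solution of (1) if $b=B[\rho]$. For $\Phi=0$ this is the definition used in [1].

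### The particle system

Fix an even probability density $k\in C_c^\infty(B_1)$, and let $k_\delta=\delta^{-d}k(\cdot/\delta)$, periodized. The parameters are $N$, a range $\delta$ and a pressure strength $\nu$, with
$$0<\delta\le\nu\le1,\qquad\delta\le\tfrac14,\qquad n:=N\delta^d\ge1.$$
Thus $n$ is of the order of the number of neighbours of a particle. For $X=(x_1,\dots,x_N)\in\mathbb T^N$ put
$$\mu_X=\frac1N\sum_i\delta_{x_i},\qquad U_X=k_\delta*\mu_X,\qquad b_X=\begin{cases}b_0+J*\mu_X&\text{under (Reg)},\\ b_0+J*\min(U_X,M)&\text{under (Sing)}.\end{cases}$$
Define
$$\Psi(r)=\nu r+\Phi(r),\qquad L=\nu+\operatorname{Lip}\Phi,\qquad p(r)=\int_0^r\frac{\Psi'(s)}{s+1/n}\,ds .$$
When $\Phi=0$, the pressure is $p(r)=\nu\log(1+nr)$. The particle system is
$$\boxed{\ \dot x_i=\int_{\mathbb T} k_\delta(y-x_i)\,V(U_X(y))\,b_X(y)\,dy+\int_{\mathbb T}\nabla k_\delta(y-x_i)\,p(U_X(y))\,dy.\ } \tag{2}$$
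Its right-hand side is Lipschitz on $\mathbb T^N$, so it defines a global flow $S_t$. Along a solution we write $U(t)=U_{X(t)}$ and $\mu(t)=\mu_{X(t)}$.

The pressure is the counterpart of upwinding. The scheme of [1] has the form $\dot x_i=v(R_i)F_i^+-v(R_{i-1})F_i^-$, where $R_i$ are the discrete densities and $F_i^\pm\ge0$ are the forces from the two sides. Equivalently,
$$\dot x_i=\tfrac12\big(v(R_i)+v(R_{i-1})\big)(F_i^+-F_i^-)+\tfrac12(F_i^++F_i^-)\big(v(R_i)-v(R_{i-1})\big).$$
This is an averaged drift plus a weak pressure force, as in (2).

### Results

For $\Lambda\ge1$ set
$$\theta=\frac{\delta\sqrt\Lambda}{\nu}+\frac{L}{\nu\sqrt n},\qquad \omega=\begin{cases}\nu^{-1}\,\theta\log(e+1/\theta)&\text{if }\Phi=0,\\ \nu^{-2}\,\theta^{1/2}&\text{otherwise.}\end{cases}$$
In Section 3 we define an exceptional set $\mathcal N_\Lambda\subset\mathbb T^N$. It does not depend on $\rho_0$, and its Lebesgue measure satisfies
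$$|\mathcal N_\Lambda|\le e^{-\Lambda N}. \tag{3}$$

Constants $C$ depend only on $d,T,M,V,\Phi,b_0,J,k$ and, where $\rho_0\in BV$ is assumed, on its total variation. They never depend on $N,\delta,\nu,\Lambda$. We write $\|\cdot\|_*$ for the norm of the dual of $C^2(\mathbb T)$.

**Theorem 1 (regular kernels).** *Assume (Reg) and $\rho_0\in BV$. Then (1) has a unique entropy solution $\rho$. Every solution of (2) with $X(0)\notin\mathcal N_\Lambda$ satisfies*
$$\mathcal E:=\|U-\rho\|_{L^1(Q)}+\sup_{t\le T}\|\mu(t)-\rho(t)\|_*\ \le\ C\big(\|U(0)-\rho_0\|_{L^1}+\sqrt\nu+\omega\big).$$

**Corollary.** *In Theorem 1, let the initial positions be independent with law $\rho_0$, and let $N$ be large.*

*(a) If $\delta\to0$, $N\delta^d\to\infty$ and $\nu=(\delta+n^{-1/2})^{1/6}$, then*
$$\mathbb E\,\mathcal E\le C(\delta+n^{-1/2})^{1/12}\to0.$$

*(b) If $\Phi=0$, $\nu=N^{-2/(5d+6)}$ and $\delta=\nu^{5/2}$, then*
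$$\mathbb E\,\mathcal E\le C\,N^{-1/(5d+6)}\log N .$$

**Theorem 2 (singular kernels).** *Assume (Sing). Let $N\to\infty$ with parameters such that $\nu\to0$ and $\omega\to0$. Suppose that $X^N(0)\notin\mathcal N_\Lambda$ and $U^N(0)\to\rho_0$ in $L^1$. Then $(U^N)$ is relatively compact in $L^1(Q)$, and every limit point is an entropy solution of (1).*

*For independent initial positions with law $\rho_0$ and parameters as in (a), the $L^1(Q)$ distance from $U^N$ to the set of entropy solutions tends to zero in probability.*

The scale $N^{-1/d}$ in (a) is the critical one. If $N\delta^d\to0$, the support of $U$ has vanishing measure, so $U$ cannot converge in $L^1$.

Independent sampling is only one way to avoid $\mathcal N_\Lambda$. Take any prescribed configuration, and move each particle independently and uniformly within a cube of side $N^{-A}$. By (3), with $\Lambda=1+Ad\log N$, the result lies outside $\mathcal N_\Lambda$ with probability at least $1-e^{-N}$.

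## 3. The Liouville estimate

Sections 3–5 apply under either (Reg) or (Sing). Write (2) as
$$\dot x_i=\mathcal V_i(X)=(k_\delta*g_X)(x_i),\qquad g_X=V(U_X)b_X-\nabla p(U_X).$$
The definitions give
$$0\le rp'(r)\le L,\qquad 0\le p(r)\le L\log(1+nr)\le L\sqrt{nr}, \tag{4}$$
$$\|b_X\|_{L^\infty}+\|\nabla b_X\|_{L^2}\le C,\qquad \|\nabla_{x_i}U_X\|_{L^\infty}+\|\nabla_{x_i}b_X\|_{L^\infty}\le\frac C{n\delta}. \tag{5}$$
Under (Sing), the bound on $\nabla b_X$ follows from Plancherel's theorem.

Since $k\ge0$, Taylor's formula gives $|\nabla k|^2\le2\|\nabla^2k\|_\infty k$. Hence
$$|\nabla k_\delta|^2\le C\delta^{-d-2}k_\delta. \tag{6}$$
Define the dissipation
$$D(X)=\int_{\mathbb T}p'(U_X)|\nabla U_X|^2=-\int_{\mathbb T}p(U_X)\Delta U_X\ \ge0 .$$

**Lemma 3.** *There is a constant $C_*$ such that, with $\Gamma=C_*\big(1+\frac L{n\delta^2}\big)$,*
$$\int_{\mathbb T^N}\exp\Big(N\int_0^TD(S_tX)\,dt\Big)\,dX\le e^{N\Gamma T}.$$

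*Proof.* Approximate $V$, $\Phi$ and $\min(\cdot,M)$ uniformly by $C^1$ functions with the same sup and Lipschitz bounds. Keep $\Phi$ nondecreasing and $V$ supported in $[0,M+1]$. The vector fields, the flows and $D$ (in its second form) then converge uniformly. So we may assume that $\mathcal V$ is $C^1$.

The variable $x_i$ enters $\mathcal V_i$ as the point of evaluation, and also through $g_X$. We compute the contributions to $\operatorname{div}_X\mathcal V$ separately, writing $U=U_X$.

*The point of evaluation.* Its contribution is
$$-\sum_i\int\nabla k_\delta(y-x_i)\cdot g_X(y)\,dy=-N\int\nabla U\cdot g_X=N D(X)+N\int G(U):\nabla b_X,$$
where $G(r)=\int_0^rV$. Since $G$ is bounded, the last integral is bounded by (5).

*The dependence of $V(U)b_X$ on $x_i$.* By (5), each $i$ contributes at most $C/(n\delta)$ in absolute value. This is at most $CL/(n\delta^2)$, because $\delta\le\nu\le L$.

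*The dependence of $p(U)$ on $x_i$.* We have $\nabla_{x_i}U(y)=-N^{-1}\nabla k_\delta(y-x_i)$. By (6) and (4), the contribution is
$$-\frac1N\sum_i\int|\nabla k_\delta(y-x_i)|^2p'(U(y))\,dy\ \ge\ -C\delta^{-d-2}\int Up'(U)\ \ge\ -N\frac{CL}{n\delta^2}.$$

Adding the three terms gives $\operatorname{div}_X\mathcal V\ge N(D-\Gamma)$. Since $S_T$ is a diffeomorphism of $\mathbb T^N$, Liouville's formula yields
$$1=\int_{\mathbb T^N}\det\nabla S_T\,dX=\int_{\mathbb T^N}\exp\Big(\int_0^T\operatorname{div}_X\mathcal V(S_tX)\,dt\Big)dX .$$
The lemma follows. ∎

We now define
$$\mathcal N_\Lambda=\Big\{X:\ \int_0^TD(S_tX)\,dt>\Gamma T+\Lambda\Big\}.$$
Markov's inequality gives (3). Whether $X(0)\in\mathcal N_\Lambda$ can be checked along the particle trajectory, without knowing $\rho$.

## 4. The equation for the particle density

From now on $X(0)\notin\mathcal N_\Lambda$. We write $\nabla^2:E=\sum_{l,j}\partial_l\partial_jE_{lj}$.

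**Lemma 4.** *Let $b(t)=b_{X(t)}$. There is a bounded matrix field $E$ on $Q$ such that, in the weak sense,*
$$\partial_tU+\operatorname{div}(f(U)b)=\Delta\Psi(U)+\nabla^2:E,\qquad\|E\|_{L^1(Q)}\le C\nu\theta. \tag{7}$$

*Proof.* Write $g=g_{X(t)}$. For $y\in\mathbb T$ and $|z|\le2\delta$ put
$$A(y,z)=\frac1N\sum_ik_\delta(y-x_i)\,k_\delta(y+z-x_i),\qquad\text{so that}\qquad\int_{|z|\le2\delta}A(y,z)\,dz=U(y).$$
For $\varphi\in C^2(\mathbb T)$,
$$\frac d{dt}\int U\varphi=\frac1N\sum_i(k_\delta*g)(x_i)\cdot(k_\delta*\nabla\varphi)(x_i)=\iint A(y,z)\,g(y)\cdot\nabla\varphi(y+z)\,dz\,dy .$$
Insert $\nabla\varphi(y+z)=\nabla\varphi(y)+\int_0^1\nabla^2\varphi(y+sz)z\,ds$. The right-hand side becomes $\int Ug\cdot\nabla\varphi+\int E_0:\nabla^2\varphi$, where
$$E_0(x)=\int_0^1\!\!\int_{|z|\le2\delta}A(x-sz,z)\,g(x-sz)\otimes z\,dz\,ds,\qquad\|E_0\|_{L^1(\mathbb T)}\le2\delta\int U|g|.$$
By the definition of $p$,
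$$Ug=f(U)b-\nabla\Psi(U)+n^{-1}\nabla p(U).$$
So the equation in (7) holds with $E=E_0-n^{-1}p(U)\,\mathrm{Id}$.

By (4), the Cauchy–Schwarz inequality and $\int U=1$,
$$\int U|g|\le C+\Big(\int U^2p'(U)\Big)^{1/2}D^{1/2}\le C+(LD)^{1/2},\qquad \frac1n\int p(U)\le\frac L{\sqrt n}.$$
Integrate in time, and use $\int_0^TD\le\Gamma T+\Lambda$ and $L\le C$. This gives
$$\|E\|_{L^1(Q)}\le C\delta+C\delta\Big(L\Lambda+\frac{L^2}{n\delta^2}\Big)^{1/2}+\frac{CL}{\sqrt n}\le C\Big(\delta\sqrt\Lambda+\frac L{\sqrt n}\Big)=C\nu\theta.\qquad∎$$

## 5. Comparison with a viscous solution

A direct energy estimate for (7) would lose a factor $e^{CT/\nu}$. We use Holmgren–Oleinik duality instead. The maximum principle for the dual problem prevents the exponential loss.

**Lemma 5.** *Let $a,c$ be bounded and measurable on $Q$, with $a\ge\nu$ and $|c|\le C_0$. Let $w,e_1,e_2\in L^2(Q)$ satisfy, in the weak sense,*
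$$\partial_tw+\operatorname{div}(cw+e_1)=\Delta(aw+e_2),\qquad w(0)=w_0\in L^1.$$
*Then, with $C=C(d,T,C_0)$,*
$$\|w\|_{L^1(Q)}\le C\big(\|w_0\|_{L^1}+\nu^{-1}\|e_1\|_{L^2(Q)}+\nu^{-2}\|e_2\|_{L^2(Q)}\big).$$
*If $a\equiv\nu$ and $e_2=0$, then also*
$$\|w\|_{L^1(Q)}\le C\big(\|w_0\|_{L^1}+\nu^{-1}\|e_1\|_{L^1(Q)}\big).$$

*Proof.* Choose smooth $a_j\to a$ and $c_j\to c$ almost everywhere, with the same bounds. For smooth $\psi$ with $|\psi|\le1$, let $\varphi$ solve
$$\partial_t\varphi+c_j\cdot\nabla\varphi+a_j\Delta\varphi=-\psi,\qquad\varphi(T)=0.$$
The maximum principle gives $|\varphi|\le T$.

Multiply the equation by $\Delta\varphi$, and note that $\int_Q\partial_t\varphi\,\Delta\varphi=\frac12\|\nabla\varphi(0)\|^2_{L^2}\ge0$. With norms in $L^2(Q)$, we obtain
$$\nu\|\Delta\varphi\|\le C+C_0\|\nabla\varphi\|,\qquad\|\nabla\varphi\|^2\le\|\varphi\|\,\|\Delta\varphi\|\le C\|\Delta\varphi\|.$$
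Hence $\|\Delta\varphi\|\le C\nu^{-2}$ and $\|\nabla\varphi\|\le C\nu^{-1}$, uniformly in $j$.

Testing the equation for $w$ with $\varphi$ gives
$$\int_Qw\psi=\int_{\mathbb T} w_0\varphi(0)+\int_Q\big(e_1\cdot\nabla\varphi+e_2\Delta\varphi\big)+\int_Qw\big((c-c_j)\cdot\nabla\varphi+(a-a_j)\Delta\varphi\big).$$
The last integral tends to zero, because $w(c-c_j)$ and $w(a-a_j)$ tend to zero in $L^2$. This proves the first estimate.

If $a\equiv\nu$, take $a_j\equiv\nu$. Duhamel's formula on the interval $[t,\min(t+\tau,T)]$ gives
$$\|\nabla\varphi\|_{L^\infty(Q)}\le C(\nu\tau)^{-1/2}+C(\tau/\nu)^{1/2}\big(1+C_0\|\nabla\varphi\|_{L^\infty(Q)}\big).$$
Taking $\tau$ to be a small multiple of $\nu$, we get $\|\nabla\varphi\|_{L^\infty(Q)}\le C/\nu$. This proves the second estimate. ∎

For a prescribed field $b\in L^\infty(Q)$, consider the viscous problem
$$\partial_tu+\operatorname{div}(f(u)b)=\nu\Delta u+\Delta\Phi(u),\qquad u(0)=\rho_0. \tag{8}$$
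Smooth $f,\Phi,b,\rho_0$, keeping uniform bounds, $f(0)=f(M)=0$ and $\Phi'\ge0$. The smoothed problems have classical solutions [22]. These take values in $[0,M]$, because the constants $0$ and $M$ are solutions.

By the energy estimate and the Aubin–Lions lemma, the classical solutions converge in $L^2(Q)$ to a weak solution $u\in L^2(0,T;H^1)\cap C([0,T];L^2)$ of (8). It satisfies $0\le u\le M$ and $\int u=1$, and it is unique by Lemma 5. We may therefore prove integral estimates for (8) with smooth data and then pass to the limit.

**Proposition 6.** *Let $u$ solve (8) with $b(t)=b_{X(t)}$. Then*
$$\|U-u\|_{L^1(Q)}\le C\big(\|U(0)-\rho_0\|_{L^1}+\omega\big).$$

*Proof.* Let $R\in L^2(Q)$ solve $\partial_tR-\nu\Delta R=\nabla^2:E$ with $R(0)=0$.

The operators $\partial_l\partial_j(\partial_t-\Delta)^{-1}$ on $\mathbb R^{1+d}$ are parabolic Calderón–Zygmund operators, and so are of weak type $(1,1)$ [23]. The same inequality holds on the torus, with a constant independent of the time interval. To see this, cut off the bounded periodic source outside a cube of side $\ell$. On the concentric cube of side $\ell/2$, the resulting change in the solution tends uniformly to zero as $\ell\to\infty$. Now divide the Euclidean inequality by $\ell^d$.

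After rescaling time by $\nu$, this inequality and (7) give
$$\big|\{(t,x)\in Q:|R|>\lambda\}\big|\le\frac{C\|E\|_{L^1(Q)}}{\nu\lambda}\le\frac{C\theta}\lambda .$$
Put $r=\min(|R|,1)$. Integrating over $0<\lambda<1$, we find
$$\|r\|_{L^2(Q)}\le C\theta^{1/2},\qquad\|r\|_{L^1(Q)}\le C\theta\log(e+1/\theta). \tag{9}$$

The function $Z=U-R$ satisfies
$$\partial_tZ+\operatorname{div}(f(U)b)=\nu\Delta Z+\Delta\Phi(U).$$
So $w=Z-u$ satisfies the equation of Lemma 5, with $w_0=U(0)-\rho_0$ and
$$c=\frac{f(Z)-f(u)}{w}\,b,\qquad a=\nu+\frac{\Phi(Z)-\Phi(u)}{w},\qquad e_1=(f(U)-f(Z))b,\qquad e_2=\Phi(U)-\Phi(Z).$$
The quotients are set to zero where $w=0$.

Since $f$ and $\Phi$ are bounded and Lipschitz, $|e_1|+|e_2|\le Cr$. Lemma 5 and (9) give
$$\|w\|_{L^1(Q)}+\|r\|_{L^1(Q)}\le C(\|w_0\|_{L^1}+\omega).$$

Finally, $U(t)$ and $u(t)$ have the same mass, so $\|U-u\|_{L^1(Q)}=2\int_Q(u-U)_+$. Since $U\ge0$ and $u\le M$,
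$$(u-U)_+\le\min(M,|w|+|R|)\le|w|+Mr.$$
This proves the proposition. ∎

## 6. Vanishing viscosity and the proof of Theorem 1

The tools in this section are classical. They go back to Kružkov [24] and Kuznetsov [25]; for degenerate diffusion see Chen and Karlsen [28]. We prove them in the form we need.

All fields $b$ below are bounded in $L^\infty(0,T;L^\infty\cap H^1)$. For $\eta\in C^2$, let $q_\eta'=\eta'f'$ and $\beta_\eta'=\eta'\Phi'$. By the chain rule, solutions of (8) satisfy
$$\partial_t\eta(u)+\operatorname{div}(q_\eta(u)b)+(\eta'f-q_\eta)(u):\nabla b=\Delta\big(\beta_\eta(u)+\nu\eta(u)\big)-\eta''(u)\Psi'(u)|\nabla u|^2. \tag{10}$$
Taking $\eta(r)=r^2/2$ gives
$$\int_Q\Psi'(u)|\nabla u|^2\le C. \tag{11}$$

**Lemma 7.** *Let $u_j$ solve (8) with viscosities $\nu_j\to0$ and fields $b_j$. Suppose that $u_j\to\rho$ in $L^1(Q)$ and $b_j\to b$ in $L^2(0,T;H^1)$. Then $\rho$ is an entropy solution with field $b$.*

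*Proof.* By (11), $\Phi(u_j)$ is bounded in $L^2(0,T;H^1)$. For convex $\eta$, drop the last term of (10) and pass to the limit. Then take $\eta(r)=((r-\kappa)^2+\varepsilon^2)^{1/2}$, with $q_\eta(\kappa)=0$ and $\beta_\eta(\kappa)=0$, and let $\varepsilon\to0$. ∎

**Lemma 8.** *Let $u,\tilde u$ solve (8) with smooth data, with parameters $(\nu,b)$ and $(\tilde\nu,\tilde b)$, where $0<\tilde\nu\le\nu$. Evaluate $u,b$ at $(t,x)$ and $\tilde u,\tilde b$ at $(t,y)$. For $0<h\le\frac14$ put $H_h(t)=\iint k_h(x-y)|u-\tilde u|\,dx\,dy$. Then*
$$\begin{aligned}H_h'\le{}&\iint\nabla k_h(x-y)\cdot q(u,\tilde u)(b-\tilde b)+\iint k_h(x-y)\,\big|f(u):\nabla\tilde b-f(\tilde u):\nabla b\big|\\&+\frac{C(\nu-\tilde\nu)}h\|\nabla\tilde u\|_{L^1}.\end{aligned} \tag{12}$$

*Proof.* Multiply the difference of the two equations by $\eta'(u-\tilde u)$, where $\eta(r)=(r^2+\varepsilon^2)^{1/2}$. As $\varepsilon\to0$, the transport terms contribute to $\partial_t|u-\tilde u|$ the expression
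$$-\operatorname{div}_x(qb)-\operatorname{div}_y(q\tilde b)+\operatorname{sign}(u-\tilde u)\big(f(u):\nabla\tilde b-f(\tilde u):\nabla b\big),$$
where $q=q(u,\tilde u)$. This gives the first two terms of (12).

Let $\alpha=\sqrt{\Phi'+\nu}$ and $\tilde\alpha=\sqrt{\Phi'+\tilde\nu}$. The diffusion terms equal
$$\operatorname{div}_x\big(\eta'\alpha(u)^2\nabla u\big)-\operatorname{div}_y\big(\eta'\tilde\alpha(\tilde u)^2\nabla\tilde u\big)-\eta''\big(\alpha(u)^2|\nabla u|^2+\tilde\alpha(\tilde u)^2|\nabla\tilde u|^2\big).$$
The last term, including its sign, is at most
$$-2\eta''\alpha(u)\tilde\alpha(\tilde u)\nabla u\cdot\nabla\tilde u=2\operatorname{div}_y\Big(\alpha(u)\nabla u\int_{\tilde u}^u\eta''(u-s)\tilde\alpha(s)\,ds\Big).$$
As $\varepsilon\to0$, the inner integral tends boundedly to $\operatorname{sign}(u-\tilde u)\tilde\alpha(u)$. In the limit, the diffusion terms are therefore bounded above by
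$$\Delta_x\Big|\int_{\tilde u}^u\alpha^2\Big|+\Delta_y\Big|\int_{\tilde u}^u\tilde\alpha^2\Big|+2\nabla_x\cdot\nabla_y\Big|\int_{\tilde u}^u\alpha\tilde\alpha\Big|.$$
Testing with $k_h(x-y)$ gives
$$\iint\Delta k_h(x-y)\,\Big|\int_{\tilde u}^u(\alpha-\tilde\alpha)^2\Big|.$$
Since $(\alpha-\tilde\alpha)^2\le\nu-\tilde\nu$, one integration by parts in $y$ yields the last term of (12). ∎

**Lemma 9.** *Let $\rho_0\in BV$, and let $b,\tilde b$ be bounded by a fixed constant in $L^\infty(0,T;W^{2,\infty})$. For $0<\tilde\nu\le\nu\le1$, the corresponding solutions of (8) satisfy*
$$\|u(t)-\tilde u(t)\|_{L^1}\le C\sqrt\nu+C\int_0^t\|b-\tilde b\|_{W^{1,\infty}}\,ds .$$

*Proof.* We may assume that the data are smooth. The derivative $\zeta=\partial_l\tilde u$ solves
$$\partial_t\zeta+\operatorname{div}(f'(\tilde u)\tilde b\,\zeta)-\Delta\big((\tilde\nu+\Phi'(\tilde u))\zeta\big)=-\operatorname{div}(f(\tilde u)\partial_l\tilde b).$$
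The linear equation on the left is contractive in $L^1$. The right side has $L^1$ norm at most $C(1+\|\nabla\tilde u\|_{L^1})$. By Gronwall's lemma, $\|\nabla\tilde u(t)\|_{L^1}\le C$.

In the first term of (12), integrate by parts in $y$. Use $|\nabla_yq(u,\tilde u)|\le C|\nabla\tilde u|$ and $|q(u,\tilde u)|\le C|u-\tilde u|$. This bounds the term by $C(h+\|b-\tilde b\|_{L^\infty}+H_h)$.

The second term of (12) is at most $C(H_h+h+\|\nabla b-\nabla\tilde b\|_{L^\infty})$. Thus
$$H_h'\le C\big(H_h+h+\nu/h+\|b-\tilde b\|_{W^{1,\infty}}\big).$$
Also $H_h(0)\le Ch$ and $\|u-\tilde u\|_{L^1}\le H_h+Ch$. Apply Gronwall's lemma with $h=\sqrt\nu/4$. ∎

### Proof of Theorem 1

*Existence.* For a fixed field $b$, Lemma 9 shows that the solutions of (8) converge in $C([0,T];L^1)$ as $\nu\to0$. Call the limit $\mathcal Pb$. It is an entropy solution with field $b$, by Lemma 7.

For probability densities, $B[\rho]$ is bounded in $W^{2,\infty}$, and
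$$\|B[\rho]-B[\tilde\rho]\|_{W^{1,\infty}}\le C\|\rho-\tilde\rho\|_{L^1}.$$
Lemma 9 therefore gives
$$\|\mathcal PB[\rho](t)-\mathcal PB[\tilde\rho](t)\|_{L^1}\le C\int_0^t\|\rho-\tilde\rho\|_{L^1}\,ds.$$
Picard iteration yields a unique fixed point $\rho=\mathcal PB[\rho]$, and this is an entropy solution of (1).

*Uniqueness.* Any entropy solution $\tilde\rho$ of (1) is a weak solution. Hence it has unit mass, and $B[\tilde\rho]$ is Lipschitz in $(t,x)$ and bounded in $W^{2,\infty}(\mathbb T)$.

For a prescribed field of this regularity there is at most one entropy solution. This is Kružkov's theorem [24] for $\Phi=0$; for general $\Phi$ see [26–28]. The periodic case is the same as that of $\mathbb R^d$. So $\tilde\rho=\mathcal PB[\tilde\rho]$, and hence $\tilde\rho=\rho$. This classical result is not used in the error estimate.

*The error estimate.* We may assume $\theta\le1$, since otherwise $\omega\ge1$ and the estimate is trivial.

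Let $u$ be as in Proposition 6. Since $\|J-J*k_\delta\|_{W^{1,\infty}}\le C\delta$,
$$\|b_{X(t)}-B[\rho(t)]\|_{W^{1,\infty}}\le C\big(\delta+\|U(t)-\rho(t)\|_{L^1}\big). \tag{13}$$
Apply Lemma 9 with $\tilde b=B[\rho]$, and let $\tilde\nu\to0$. Using $\delta\le\sqrt\nu$, we obtain
$$\|u(t)-\rho(t)\|_{L^1}\le C\big(\sqrt\nu+\|U-u\|_{L^1(Q)}\big)+C\int_0^t\|u-\rho\|_{L^1}\,ds .$$
Gronwall's lemma and Proposition 6 give the claimed bound on $\|U-\rho\|_{L^1(Q)}$.

For the second part of $\mathcal E$, subtract (1) from (7) and test with $\varphi\in C^2(\mathbb T)$. By (13) and $\|\mu-U\|_*\le C\delta$,
$$\|\mu(t)-\rho(t)\|_*\le C\big(\|U(0)-\rho_0\|_{L^1}+\|U-\rho\|_{L^1(Q)}+\delta+\nu+\nu\theta\big).$$
The last three terms are each at most $\sqrt\nu$. ∎

### Proof of the Corollary

Take $\Lambda=1+\log M$. The law of $X(0)$ has density at most $M^N$. By (3), $X(0)\in\mathcal N_\Lambda$ with probability at most $e^{-N}$, and on that event $\mathcal E\le C$.

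The variance bound for independent samples gives
$$\mathbb E\|U(0)-\rho_0\|_{L^1}\le\|k_\delta*\rho_0-\rho_0\|_{L^1}+N^{-1/2}\|k_\delta\|_{L^2}. \tag{14}$$
For $\rho_0\in BV$, this is at most $C(\delta+n^{-1/2})$.

In case (a), $\theta\le C\nu^5$, so $\omega\le C\sqrt\nu$.

In case (b), $L=\nu$ and $n=\nu^{-3}$. So $\theta$ is a constant multiple of $\nu^{3/2}$, and $\omega\le C\sqrt\nu\log N$.

Both claims now follow from Theorem 1. ∎

## 7. Singular kernels: proof of Theorem 2

Here $f$ and $q$ are scalar, and no $BV$ bound is available. We show instead that oscillations cannot appear. The argument is in the spirit of [8, 9] and uses the DiPerna–Lions commutator computation [29].

Let $u_N$ solve (8) with $b_N(t)=b_{X^N(t)}$. By Proposition 6, $U^N-u_N\to0$ in $L^1(Q)$. Put $\epsilon_N=\min(U^N,M)-u_N$. Then $|\epsilon_N|\le M$, $\epsilon_N\to0$ in $L^1(Q)$, and
$$b_N=b_0+J*(u_N+\epsilon_N),\qquad\|\operatorname{div}b_N\|_{L^\infty}\le C. \tag{15}$$
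We start from an arbitrary subsequence.

**Step 1: Young measures at each time.** For $\eta,\varphi\in C^2$, (10) and (11) show that the functions $t\mapsto\int\eta(u_N(t))\varphi$ have uniformly bounded variation. Apply Helly's theorem and a diagonal argument. Along a further subsequence, $\eta(u_N(t))$ converges weakly-$*$ for every $t$ and every continuous $\eta$.

So, for each $t$, the sequence $u_N(t)$ generates a Young measure $(\sigma_{t,x})_{x\in\mathbb T}$. Let $\rho(t,x)$ be its barycentre. Testing with products shows that $(u_N(t,x),u_N(t,y))$ generates $\sigma_{t,x}\otimes\sigma_{t,y}$ on $\mathbb T\times\mathbb T$.

We may also assume that $\epsilon_N(t)\to0$ in $L^1$ for almost every $t$. For such $t$, $b_N(t)\to b(t):=B[\rho(t)]$ pointwise and boundedly, because $J\in L^1$.

For a continuous function $\gamma$ on $[0,M]^2$, write
$$\bar\gamma_t(x,y)=\iint\gamma\,d\sigma_{t,x}\,d\sigma_{t,y}.$$
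Then
$$\bar\gamma_t(x,x-z)\to\bar\gamma_t(x,x)\quad\text{in }L^2(dx)\text{ as }z\to0. \tag{16}$$
For $\gamma(r,s)=\gamma_1(r)\gamma_2(s)$, this follows from the continuity of translations. The general case follows by uniform approximation.

**Step 2: doubling the variables.** Apply (12) with both solutions equal to $u_N$, and denote the functional by $H_h^N$. The viscosity term vanishes. The integrand of the second term is at most
$$Ck_h(x-y)\big(|u_N(x)-u_N(y)|+|\operatorname{div}b_N(x)-\operatorname{div}b_N(y)|\big).$$
The resulting inequality, integrated in time, passes from smooth data to $u_N$.

Since $\operatorname{div}J$ is a finite measure, (15) gives
$$\iint k_h(x-y)\,|\operatorname{div}b_N(x)-\operatorname{div}b_N(y)|\le C\big(h+H_h^N+\|\epsilon_N\|_{L^1}\big).$$
Therefore
$$H^N_h(t)\le H_h(0)+Ch+C\|\epsilon_N\|_{L^1(Q)}+\int_0^t\big(CH^N_h+I^N_h\big)\,ds, \tag{17}$$
where
$$I_h^N=\iint\nabla k_h(x-y)\cdot\big(b_N(x)-b_N(y)\big)\,q\big(u_N(x),u_N(y)\big)\,dx\,dy.$$
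The term $H_h(0)$ depends only on $\rho_0$ and tends to zero with $h$. Moreover $|I_h^N|\le C\|\nabla b_N\|_{L^1}\le C$.

**Step 3: the limit.** Define
$$H(t)=\int_{\mathbb T}\iint|r-s|\,d\sigma_{t,x}(r)\,d\sigma_{t,x}(s)\,dx.$$
By Step 1 and (16), $\lim_{h\to0}\lim_{N\to\infty}H_h^N(t)=H(t)$. For almost every $t$,
$$\lim_{N\to\infty}I_h^N=\int_{\mathbb T}\int_{B_1}\nabla k(z)\cdot\frac{b(x)-b(x-hz)}h\;\bar q_t(x,x-hz)\,dz\,dx .$$
As $h\to0$, the difference quotient converges in $L^2$ to $(z\cdot\nabla)b$, because $b(t)\in H^1$. Also $\int z_j\partial_lk\,dz=-\delta_{jl}$. By (16), the last expression tends to
$$-\int_{\mathbb T}\operatorname{div}b(x)\,\bar q_t(x,x)\,dx\le CH(t).$$
Dominated convergence in (17) gives $H(t)\le C\int_0^tH$, so $H\equiv0$.

Thus $\sigma_{t,x}$ is a Dirac mass almost everywhere. Hence $u_N\to\rho$ and $U^N\to\rho$ in $L^1(Q)$. By (15) and Plancherel's theorem, $b_N\to B[\rho]$ in $L^2(0,T;H^1)$. Lemma 7 shows that $\rho$ is an entropy solution of (1).

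**Step 4: random initial positions.** Take $\Lambda=1+\log M$. The right side of (14) tends to zero for every $\rho_0\in L^1$. So there are numbers $s_N\to0$ such that, with probability tending to one,
$$X^N(0)\notin\mathcal N_\Lambda\quad\text{and}\quad\|U^N(0)-\rho_0\|_{L^1}\le s_N.$$
Steps 1–3 apply to every sequence of such configurations. The distance to the set of entropy solutions therefore tends to zero uniformly over them. ∎

## 8. Concluding remarks

**The pressure selects the entropy solution at vanishing cost.** Let $\Phi=0$. By Jensen's inequality and (4), outside $\mathcal N_\Lambda$,
$$\int_0^T\frac1N\sum_i\big|(k_\delta*\nabla p(U))(x_i)\big|^2dt\le\nu\int_0^TD\,dt\le C\Big(\nu\Lambda+\frac{\nu^2}{N\delta^{d+2}}\Big).$$
So if $N\delta^{d+2}\ge1$ and $\Lambda$ is fixed, the pressure part of the particle velocities tends to zero in mean square.

**What is not proved.** System (2) is not a nearest-neighbour scheme, and it does not reduce to follow-the-leader when $d=1$. The bound $U\le M$ holds only in the limit. The exponents in the Corollary are not claimed to be optimal; for $d=1$ the rate in [6] is better. I do not know whether the exceptional set can be removed for well-prepared configurations. Under (Sing), no uniqueness of entropy solutions and no rate are asserted.

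## References

1. M. Di Francesco, S. Fagioli, E. Radici, *Deterministic particle approximation for nonlocal transport equations with nonlinear mobility*, J. Differential Equations 266 (2019), 2830–2868.
2. M. Di Francesco, M. D. Rosini, *Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit*, Arch. Ration. Mech. Anal. 217 (2015).
3. S. Fagioli, E. Radici, *Solutions to aggregation–diffusion equations with nonlinear mobility constructed via a deterministic particle approximation*, Math. Models Methods Appl. Sci. 28 (2018).
4. S. Fagioli, O. Tse, *On gradient flow and entropy solutions for nonlocal transport equations with nonlinear mobility*, Nonlinear Anal. 221 (2022).
5. E. Radici, F. Stra, *Entropy solutions of mildly singular nonlocal scalar conservation laws with congestion via deterministic particle methods*, SIAM J. Math. Anal. 55 (2023).
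6. E. Marconi, E. Radici, F. Stra, *Stability of quasi-entropy solutions of non-local scalar conservation laws*, Calc. Var. Partial Differential Equations (2025).
7. M. Di Francesco, *The follow-the-leader scheme with non-monotone velocity*, arXiv:2607.28195.
8. B. Perthame, A.-L. Dalibard, *Existence of solutions of the hyperbolic Keller–Segel model*, Trans. Amer. Math. Soc. 361 (2009).
9. F. Ben Belgacem, P.-E. Jabin, *Compactness for nonlinear continuity equations*, J. Funct. Anal. 264 (2013).
10. A. Chodron de Courcel, *Well-posedness of multidimensional nonlocal conservation laws with nonlinear mobility and bounded force*, arXiv:2512.13535.
11. M. Perugini, E. Radici, *On the long-time behaviour and asymptotic geometry of nonlocal aggregation equations with saturating mobility*, arXiv:2611.27872.
12. F. Rezakhanlou, *Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$*, Comm. Math. Phys. 140 (1991).
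13. K. Oelschläger, *Large systems of interacting particles and the porous medium equation*, J. Differential Equations 88 (1990).
14. P.-L. Lions, S. Mas-Gallic, *Une méthode particulaire déterministe pour des équations diffusives non linéaires*, C. R. Acad. Sci. Paris 332 (2001).
15. J. A. Carrillo, K. Craig, F. S. Patacchini, *A blob method for diffusion*, Calc. Var. Partial Differential Equations 58 (2019).
16. J. A. Carrillo, A. Esposito, J. Skrzeczkowski, J. S.-H. Wu, *Nonlocal particle approximation for linear and fast diffusion equations*, arXiv:2408.02345.
17. Y. Deng, W. Gangbo, L. Wang, *Convergence of implicit particle methods for Wasserstein gradient flows*, arXiv:2611.32784.
18. *Convergence of particle systems to the porous medium equation in the full moderate interaction regime*, arXiv:2612.15945.
19. C. McSwiggen, S. Serfaty, *Hydrodynamics for hypersingular interactions by Γ-convergence of gradient flows*, arXiv:2610.34136.
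20. S. Banerjee, K. Balasubramanian, P. Ghosal, *Improved finite-particle convergence rates for Stein variational gradient descent*, ICLR 2025.
21. K. Balasubramanian, *Finite-particle convergence rates for conservative and non-conservative drifting models*, arXiv:2605.22795.
22. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
23. E. B. Fabes, N. M. Rivière, *Singular integrals with mixed homogeneity*, Studia Math. 27 (1966); see also E. M. Stein, *Harmonic Analysis*, Princeton, 1993, Chapter I.
24. S. N. Kružkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970).
25. N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).
26. J. Carrillo, *Entropy solutions for nonlinear degenerate problems*, Arch. Ration. Mech. Anal. 147 (1999).
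27. K. H. Karlsen, N. H. Risebro, *On the uniqueness and stability of entropy solutions of nonlinear degenerate parabolic equations with rough coefficients*, Discrete Contin. Dyn. Syst. 9 (2003).
28. G.-Q. Chen, K. H. Karlsen, *Quasilinear anisotropic degenerate parabolic equations with time-space dependent diffusion coefficients*, Commun. Pure Appl. Anal. 4 (2005).
29. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
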